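\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\eps}{\epsilon}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\CIc}{C^\infty_{\rm c}}
\newcommand{\lmin}{\lambda_{\min}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\WF}{WF}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Optimal semiclassical resolvent estimates in chaotic scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

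\begin{abstract}
We study the size of the cut-off resolvent of $-h^2\Delta_g+V(x)$ below the real axis when the trapped set is hyperbolic. In dimension two, with no condition on the topological pressure, we show that its norm at $\Im z=-\nu h$ is comparable to $h^{-1}(h^{-\nu/\lmin}-1)/\nu$, where $\lmin$ is the smallest positive Lyapunov exponent. This holds in a pole free strip which contains the one given by the pressure. In every dimension, under the pressure condition, we lower the exponent of Nonnenmacher and Zworski to a value which is optimal when the positive Lyapunov exponents coincide. We also obtain two-sided bounds for a class of flows in higher dimensions.
\end{abstract}

\keywords{Quantum scattering, hyperbolic trapped set, resolvent estimates, local Ehrenfest time}

\maketitle

\section{Statement of Results}\label{in}

Nonnenmacher and Zworski \cite{NZ1,NZ2} showed that a hyperbolic trapped set satisfying a pressure condition produces a pole free strip, in which the resolvent grows at most like a power of $1/h$. Here we ask what that power is. We improve it in all dimensions. In dimension two we remove the pressure condition and find the norm of the resolvent up to a multiplicative constant. The power measures the number of derivatives lost in the exponential decay of waves, see \cite[\S1.1]{DW}.

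We consider
\begin{equation}\label{eq:P}
P=P(h)=-h^2\Delta_g+V(x),\qquad x\in\RR^n,\quad n\geq2,
\end{equation}
where $g$ and $V$ are smooth, and outside a ball $g$ is Euclidean and $V=-1$. For $\chi\in\CIc(\RR^n)$ let $R_\chi(z)$ be the meromorphic continuation of $\chi(P-z)^{-1}\chi$ from $\Im z>0$. Its poles are the resonances. We estimate its $L^2\to L^2$ norm in the strips
\[
\Omega(\delta,\nu_0)=\{z=E-ih\nu\;:\;|E|\leq\delta,\ 0\leq\nu\leq\nu_0\}.
\]

Let $p=|\xi|_g^2+V(x)$ and $\Phi^t=\exp tH_p$, and let $K_E$ be the union of the bounded trajectories in $p^{-1}(E)$. Throughout, $K=K_0$ is assumed to be nonempty, without fixed points, and {\em hyperbolic}. Thus there is an invariant splitting
\[
T_\rho p^{-1}(0)=\RR H_p(\rho)\oplus E^+_\rho\oplus E^-_\rho,\qquad \rho\in K,\qquad \dim E^\pm_\rho=d:=n-1,
\]
with $E^+$ exponentially expanded and $E^-$ exponentially contracted. The same then holds on $K_E$ for small $E$. Put
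\[
A^t(\rho)=d\Phi^t|_{E^+_\rho},\qquad \varphi_+=\partial_t\log|\det A^t|\,\big|_{t=0},\qquad \gamma=-\cP(-\varphi_+/2),
\]
where $\cP$ is the topological pressure of the flow on $K$ \cite{KH}. An ergodic probability measure $\mu$ on $K_E$ has positive Lyapunov exponents $\lambda_1(\mu)\geq\dots\geq\lambda_d(\mu)$, and we set $\lmin(E)=\inf_\mu\lambda_d(\mu)$.

The main theorem of \cite{NZ2} assumes $\gamma>0$. It states that for $0<\nu_0<\gamma$ and $\eps>0$, and for $\delta$ and $h$ small enough,
\begin{equation}\label{eq:NZ}
\|R_\chi(z)\|\leq C\,h^{-1-(c+\eps)\nu}\log(1/h),\qquad z\in\Omega(\delta,\nu_0),
\end{equation}
with $c=n/2\gamma$. A remark at the end of that paper suggests that $c=(n-1)/2\gamma$ should be possible, and leaves the optimal value open.

\begin{thm}\label{t:1}
Suppose that $\gamma>0$. Then \eqref{eq:NZ} holds with
\begin{equation}\label{eq:cstar}
c=c_*:=\frac{n-1-\vartheta}{2\gamma},\qquad
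\vartheta:=\inf_\mu\frac{\lambda_1(\mu)+\dots+\lambda_d(\mu)-2\gamma}{\lambda_1(\mu)}\geq0,
\end{equation}
the infimum being taken over the ergodic measures on $K$. If $\lambda_1(\mu)=\lambda_d(\mu)$ for all these measures, then $c_*=1/\lmin(0)$.
\end{thm}

The inequality $\vartheta\geq0$ follows from the variational principle. Equality requires an equilibrium state of zero entropy for $-\varphi_+/2$. Hence $\vartheta>0$ if the flow on $K$ is transitive and $K$ is not a single closed orbit.

The value $1/\lmin(0)$ does not involve the pressure, and it cannot be lowered. Indeed, Dyatlov and Waters \cite[Theorem 1 and \S1.2]{DW} proved that a trajectory trapped in the past only, with top Lyapunov exponent $\lambda$, forces $\|R_\chi(z)\|\geq h^{-1-\nu/\lambda+\eps}/C$ for fixed $\nu>0$ and suitable $\chi$. When $\gamma>0$ we have $\cP(-\varphi_+)<0$, so every closed orbit has such a trajectory in its unstable manifold. When the exponents coincide, $\lmin(0)$ is their infimum over closed orbits.

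In dimension two we can dispense with both the $\eps$ and the pressure condition.

\begin{thm}\label{t:2}
Let $n=2$. There is $\beta>0$ with the following property. If $0<\nu_0<\max(\beta,\gamma)$ and $\chi=1$ near the projection of $K$, then for $\delta$ and $h$ small enough $\Omega(\delta,\nu_0)$ contains no resonance, and
\begin{equation}\label{eq:two}
\frac1{Ch}\,\frac{h^{-\nu/\lmin(E)}-1}{\nu}\leq\|R_\chi(z)\|\leq\frac Ch\,\frac{h^{-\nu/\lmin(E)}-1}{\nu},\qquad z\in\Omega(\delta,\nu_0).
\end{equation}
For $\nu=0$ the quotient is understood as $\log(1/h)/\lmin(E)$.
\end{thm}

This is a special case of a result valid in any dimension. Write $\fm(A)=\|A^{-1}\|^{-1}$. We call $K$ {\em one dimensional} if it meets small transversals to the flow in totally disconnected sets. We call the flow {\em bunched} if $\|A^t\|\leq Ce^{-t/C}\fm(A^t)^2$ on $K$, and {\em conformal} if $\|A^t\|\leq C\fm(A^t)$ on $K_E$ for all small $E$; here $t\geq0$. Conformal flows are bunched. The relevant time scale is the longest local Ehrenfest time $t_h$:
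\[
t_h=t_h(E)=\sup\Big\{t\geq0\;:\;\min_{\rho\in K_E}\|A^t(\rho)\|\leq1/h\Big\},\qquad
\cI(z)=\int_0^{t_h}e^{\nu t}\,dt .
\]

\begin{thm}\label{t:3}
Suppose that $K$ is one dimensional, that the flow is bunched, and that $\chi=1$ near the projection of $K$. For any $\nu_0>0$, and for $\delta$ and $h$ small enough,
\begin{equation}\label{eq:low}
\|R_\chi(z)\|\geq C^{-1}h^{-1}\cI(z)
\end{equation}
at every $z\in\Omega(\delta,\nu_0)$ which is not a resonance. Moreover, $\Omega(\delta,\nu_0)$ contains no resonance and
\begin{equation}\label{eq:up}
\|R_\chi(z)\|\leq Ch^{-1}\cI(z),\qquad z\in\Omega(\delta,\nu_0),
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(i)] the flow is conformal and $\nu_0<\gamma$;
\item[(ii)] $\nu_0<\frac12\lmin(0)-\cP(0)$;
\item[(iii)] the flow is conformal and $\nu_0<\beta$, where $\beta>0$ depends only on $p$.
\end{enumerate}
\end{thm}

The closest earlier upper bounds concern convex co-compact hyperbolic manifolds. Let $\delta_\Gamma$ be the dimension of the limit set. On the line $\Im\lambda=-b$, these results bound the cut-off resolvent of $-\Delta-\frac{(n-1)^2}4-\lambda^2$ by $|\lambda|^{-1+c(b)+\eps}$, while \cite{DW} shows that $c(b)\geq b$ is necessary. Dyatlov and Zahl \cite{DZa} obtained $c(b)=2b$, which is also the exponent in the gap of Bourgain and Dyatlov \cite{BD}. Dyatlov \cite[Theorem 2]{Dy} obtained
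\[
c(b)=b\,\frac{n-1-2b}{n-1-\delta_\Gamma-2b},\qquad 0<b<\frac{n-1}2-\delta_\Gamma .
\]
For surfaces Cunningham \cite[Theorem 1.2]{Cu} lowered this, in a wider strip, to an exponent which still exceeds $b$. Our upper bounds \eqref{eq:up} and \eqref{eq:pre} use the structure at infinity only through the estimates \eqref{eq:a} and \eqref{eq:b} below, whose analogues on these manifolds are proved in \cite[\S2.4]{Dy}. They therefore give the optimal value $c(b)=b$ in the whole range of Dyatlov's theorem, and for small $b$ on every such surface of infinite area.

In dimension two, pole free strips without the pressure condition are due to Bourgain and Dyatlov \cite{BD} in constant curvature, to Vacossin \cite{Va1,Va2} for obstacles and potentials, and to Tao \cite{Ta} for negatively curved surfaces. In \cite{Va2} the bound \eqref{eq:NZ} is obtained with a constant $c$ which is not explicit. What is new in Theorem \ref{t:2} is the size of the resolvent. On the real axis, a logarithmic lower bound for the supremum over an energy interval was proved for all trapping systems by Bony, Burq and Ramond \cite{BBR}.

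We do not find the optimal exponent for all hyperbolic flows when $n\geq3$, and we do not treat the long range perturbations allowed in \cite{NZ2}.

As in \cite{NZ1,NZ2}, the propagator is expanded over symbolic histories. Those papers sum the histories by the triangle inequality. We use instead that two histories are almost orthogonal unless they agree for a local Ehrenfest time, so that the pressure only has to account for the remaining time. Local Ehrenfest times were used by Rivi\`ere \cite{Ri}. They were combined with almost orthogonality and the fractal uncertainty principle by Dyatlov, Jin and Nonnenmacher \cite{DJN}, and then in \cite{Va1}. In \S\ref{red} we reduce the problem to Poincar\'e sections, and in \S\ref{disp} we estimate single histories and their products. The upper bounds are proved in \S\S\ref{re},\ref{fup} and the lower bound in \S\ref{lo}. We refer to \cite{Zw} for semiclassical analysis and to \cite{KH} for hyperbolic dynamics.

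\section{Review of the reduction to Poincar\'e sections}\label{red}

We write $L=\log(1/h)$, and $a\asymp b$ when $b/C\leq a\leq Cb$. Constants are uniform in $z\in\Omega(\delta,\nu_0)$. All geometric choices are made at energy $0$, and $\delta$ is chosen last. Note that $t_h\asymp L$ and
\begin{equation}\label{eq:I}
\cI(z)\asymp e^{\nu t_h}\min(t_h,1/\nu).
\end{equation}

Let $\widetilde P$ be obtained from $P$ by complex scaling, with a fixed small angle, outside a large ball containing $\supp\chi$. Then $\widetilde P-z:H_h^2\to L^2$ is a Fredholm operator of index $0$, and $R_\chi(z)=\chi(\widetilde P-z)^{-1}\chi$. Let $\Gamma^+\subset p^{-1}(0)$ be the set of points trapped in the past. We use the following standard consequences of ellipticity and propagation of singularities \cite[\S6.2 and Appendix E]{DZ}. If $(\widetilde P-z)u=f$ and $Q$ is a compactly microlocalized pseudodifferential operator supported in that ball, then
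\begin{align}
\|u\|&\leq C\|Qu\|+Ch^{-1}\|f\|&&\text{if $Q$ is elliptic on $K$},\label{eq:a}\\
\|Qu\|&\leq Ch^{-1}\|f\|+\cO(h^\infty)\|u\|&&\text{if }\WF_h(Q)\cap\Gamma^+=\emptyset.\label{eq:b}
\end{align}
In \eqref{eq:b}, $h^{-1}$ can be replaced by $\cO(h^\infty)$ if $f$ is microlocalized in a compact set which the backward trajectories from $\WF_h(Q)$ avoid.

We next recall the monodromy operators of \cite{SZ,NSZ}. Near a small transversal there is a microlocally unitary Fourier integral operator $U$ which conjugates $P$ to $hD_t$ on $\RR_t\times\RR^d$, see \cite[\S12.2]{Zw}. The transversal at energy $E$ becomes an open subset of $T^*\RR^d$, placed at $t=0$. Fix a small $t_0>0$ and $\omega\in\CIc((0,t_0))$ with $\int\omega=1$, and put
\[
\Upsilon u=\int\omega(t)\,e^{-itz/h}\,(Uu)(t,\cdot)\,dt\in L^2(\RR^d).
\]
Integrating $(hD_t-z)Uu=Uf$ gives $Uu=e^{itz/h}\Upsilon u+\cO(h^{-1}\|f\|)$ microlocally in the flow box. Suppose that the flow joins two transversals, with Poincar\'e map $\kappa$ and flight time $\tau(\rho)$. Propagating this identity from one to the other gives, microlocally,
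\begin{equation}\label{eq:F}
\Upsilon'u=F\,\Upsilon u+\cO(h^{-1}\|f\|+h^\infty\|u\|).
\end{equation}
Here $F$ is a Fourier integral operator associated with $\kappa$ whose principal symbol has modulus $e^{\nu\tau}$.

We encode the dynamics near $K$ in a finite directed graph, depending on a small radius $r'$. A vertex $a$ consists of a point $\rho_a\in K$ on a transversal and a cutoff $0\leq\chi_a\leq1$ supported within distance $2r'$ of $\rho_a$. An edge $e:a\to b$ consists of a local Poincar\'e map $\kappa_e$, taking some point $r'$-close to $\rho_a$ to a point $r'$-close to $\rho_b$, and of a cutoff $0\leq\chi_e\leq1$. The {\em arrival set} $\supp\chi_e$ and the {\em departure set} $\kappa_e^{-1}(\supp\chi_e)$ will lie within $2r'$ of $\rho_b$ and $\rho_a$ respectively. We use two constructions.

\medskip
\noindent{\em Construction A: general $K$.} Fix finitely many transversals, and compact subsets of $K$ in them whose union every orbit of $K$ meets in each time interval of length one. Take $T$ large, and then $r'$ small. The points $\rho_a$ form a maximal $r'/4$-separated set in each of these compact sets. The cutoff $\chi_a$ is supported in the ball of radius $r'$ and equals $1$ on the ball of radius $r'/2$. The edges are all the passages between the balls of radius $r'$ which take a time in $[T,T+2]$.

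A point of $\Gamma^+\cap\supp\chi_b$ is within $Ce^{-T/C}r'$ of $K$ at time $-T$. It is therefore the image, under some $\kappa_e$, of an interior point of some $\{\chi_a=1\}$. By a partition of unity we can choose the $\chi_e$ so that the departure sets lie in these interiors, and $\sum_{e\to b}\chi_e=\chi_b$ near $\Gamma^+$.

Say that two edges {\em conflict} if they have the same target and intersecting arrival sets, or the same source and intersecting departure sets. Their other endpoints are then $\cO(r')$-close after flowing for a bounded time. So the number of edges in conflict with a given one is bounded independently of $T$ and $r'$. We colour the edges with a bounded number of colours so that conflicting edges have different colours.

\medskip
\noindent{\em Construction B: $K$ one dimensional and the flow bunched.} By \cite{BW}, see also \cite[Proposition 2.1]{NSZ}, there is a finite disjoint union $\Sigma$ of transversals, with boundary disjoint from $K$, which every orbit of $K$ meets. The first return map $\kappa$ on $K_\Sigma=K\cap\Sigma$ is conjugate to a subshift of finite type \cite{Bow}. Take a Markov partition of $K_\Sigma$ into open and closed sets $K_a\ni\rho_a$ of diameter less than $r'$. There is an edge $e:a\to b$, with $\kappa_e=\kappa$, when $K_e=\kappa(K_a)\cap K_b\neq\emptyset$.

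The set $K_\Sigma$ is an attractor for $\kappa^{-1}$ on $\Gamma^+\cap\Sigma$. Hence we can choose $\chi_a=1$ near $K_a$, supported arbitrarily close to $K_a$, so that $\kappa^{-1}$ maps $\Gamma^+\cap\bigcup\supp\chi_a$ into the interior of $\bigcup\{\chi_a=1\}$. Then $\chi_b=\sum_{e\to b}\chi_e$, with $\chi_e$ supported near $K_e$. The arrival sets are pairwise disjoint, and so are the departure sets.

In this construction we use a continuous Euclidean norm on $E^+$ for which
\begin{equation}\label{eq:adapt}
1<\fm(d\kappa|_{E^+})\leq\|d\kappa|_{E^+}\|<\fm(d\kappa|_{E^+})^2\quad\text{on }K_\Sigma .
\end{equation}
It is obtained by taking midpoints, an idea from \cite{Bo}. For any metric, \eqref{eq:adapt} holds for $\kappa^{2^j}$ with $j$ large. The geometric mean $\#$ of positive quadratic forms is symmetric, monotone and commutes with linear changes of variables. So if $\alpha_1^2G\leq(\kappa^{2i})^*G\leq\alpha_2^2G$ for positive functions $\alpha_1,\alpha_2$, then $G'=G\,\#\,(\kappa^i)^*G$ satisfies $\alpha_1G'\leq(\kappa^i)^*G'\leq\alpha_2G'$. We apply this $j$ times.

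\medskip
In both constructions let $F_e$ be the operator in \eqref{eq:F} for the edge $e$, and put
\[
M_e=\Op(\chi_e)F_e,\qquad M=\sum_eM_e,\qquad \bu=\big(\Op(\chi_a)\Upsilon_au\big)_a .
\]
Here $M$ acts on $\bigoplus_aL^2(\RR^d)$, and $M_e$ maps the summand of the source of $e$ to that of its target.

\begin{lem}\label{l:red}
{\rm(a)} If $I-M$ has a left inverse of norm at most $\mathcal N$, where $1\leq\mathcal N\leq h^{-C}$, then $z$ is not a resonance and $\|R_\chi(z)\|\leq Ch^{-1}\mathcal N$.

{\rm(b)} In Construction B, suppose that $z$ is not a resonance and that $\bg$ is microlocalized in a sufficiently small fixed neighbourhood of $K_\Sigma$. Then there is $f$, supported near the projection of $K$, such that $\|f\|\leq Ch\|\bg\|$ and $u=(\widetilde P-z)^{-1}f$ satisfies
\[
(I-M)\bu=\bg+\cO(h^\infty)(\|u\|+\|\bg\|).
\]
\end{lem}

\begin{proof}
Apply $\Op(\chi_e)$ to \eqref{eq:F} and sum over $e$. In Construction A this gives $(I-M)\bu$ up to the terms $\Op(\chi_b-\sum_{e\to b}\chi_e)\Upsilon_bu$, and in Construction B up to the terms $M_e(I-\Op(\chi_a))\Upsilon_au$. These are microlocalized away from $\Gamma^+$. Hence \eqref{eq:b} gives
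\[
\|(I-M)\bu\|\leq Ch^{-1}\|f\|+\cO(h^\infty)\|u\|.
\]
Every orbit of $K$ meets the interior of some $\{\chi_a=1\}$. So propagation and \eqref{eq:a} give $\|u\|\leq C\|\bu\|+Ch^{-1}\|f\|$. Thus $\|u\|\leq Ch^{-1}\mathcal N\|f\|$, and (a) follows because the index is zero.

For (b) take $f=-ih\sum_aU_a^*\big(\omega(t+t_0)e^{itz/h}\bg_a\big)$, cut off in space. Crossing the layer $-t_0<t<0$ adds $\bg_a$ to $e^{-itz/h}U_au$. Since $\kappa$ is the first return map, a trajectory corresponding to an edge meets the wave front set of $f$ only in the layer in front of its target. The terms microlocalized away from $\Gamma^+$ are now negligible, since the backward trajectories issued from their wave front sets stay at a positive distance from $K$.
\end{proof}

\section{A refined hyperbolic dispersion estimate}\label{disp}

At $\rho_a$ we use affine symplectic coordinates $(x,\xi)$ on the transversal in which $E^+$ and $E^-$, projected along $H_p$, are $\{\xi=0\}$ and $\{x=0\}$, and $|x|$ is the chosen norm on $E^+$. Let $\BB\subset\RR^d$ be the closed ball of radius $r=C_0r'$ about $0$. In this section $o(1)$ refers to the limit $r\to0$.

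Near $\BB^2$ the map $\kappa_e$ has a generating function $S_e(x,\xi)$, so that $\kappa_e(\partial_\xi S_e,\xi)=(x,\partial_xS_e)$. If $A_e$ is the matrix of the unstable derivative at $\rho_a$, then
\begin{equation}\label{eq:S}
\partial_x(\partial_\xi S_e)=A_e^{-1}+o(1),\qquad \partial_x^2S_e=o(1),\qquad\partial_\xi^2S_e=o(1).
\end{equation}
Put $\mu_e=(1+\eps_1)\|A_e^{-1}\|$ and $\ell_e=(1+\eps_1)\|A_e\|$. For $\eps_1>0$ small there is $\theta<1$ such that
\begin{equation}\label{eq:theta}
\mu_e\leq\theta,\qquad\text{and, in Construction B,}\qquad \ell_e\mu_e^2\leq\theta .
\end{equation}
If $C_0$ is large, independently of $T$, then $\partial_xS_e$ and $\partial_\xi S_e$ map $\BB^2$ into the interior of $\BB$.

A {\em word} $w=e_N\cdots e_1$ is a path in the graph, of length $|w|=N$, written with its first edge on the right. If $w=vq$, then $v$ is a {\em final} and $q$ an {\em initial} segment of $w$. We abbreviate the index $e_k$ to $k$, and write $M_w=M_{e_N}\cdots M_{e_1}$ and $\ell_w=\ell_1\cdots\ell_N$. Only words of length $\cO(L)$ will occur. Their number is polynomial in $1/h$, so $\cO(h^\infty)$ errors can be summed freely. Reversing time exchanges positions and momenta, and operators with their adjoints. Every statement below therefore has a {\em mirror version}.

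For $(x,\eta)\in\BB^2$ consider the equations for a trajectory $\zeta_k=(x_k,\xi_k)\in\BB^2$, $0\leq k\leq N$:
\[
x_{k-1}=\partial_\xi S_k(x_k,\xi_{k-1}),\qquad\xi_k=\partial_xS_k(x_k,\xi_{k-1}),\qquad x_N=x,\quad\xi_0=\eta .
\]
By \eqref{eq:S} they define a contraction in the supremum norm, so they have a unique solution. For small $r$ their linearization is also a contraction in the supremum norms with weights $\mu_{k+1}\cdots\mu_N$, or $\mu_1\cdots\mu_k$. Differentiating the equations repeatedly, we find
\begin{equation}\label{eq:traj}
|\partial_x^\alpha\partial_\eta^{\alpha'}\zeta_k|\leq C_{\alpha\alpha'}
\begin{cases}\mu_{k+1}\cdots\mu_N,&\alpha\neq0,\\ \mu_1\cdots\mu_k,&\alpha'\neq0,\end{cases}
\qquad\partial_x\xi_N=o(1),\quad\partial_\eta x_0=o(1).
\end{equation}
The function $\phi_w(x,\eta)=\sum_{k=1}^NS_k(x_k,\xi_{k-1})-\sum_{k=1}^{N-1}x_k\cdot\xi_k$ satisfies $\partial_x\phi_w=\xi_N$ and $\partial_\eta\phi_w=x_0$.

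Extend $w$ to a doubly infinite path. The same contraction produces an orbit in $K_E$, which we call the {\em reference orbit} of $w$. Let $\tau_w$ and $A_w$ be its flight time and its unstable derivative along $w$, and put
\[
J_w=|\det A_w|,\qquad D_w=\|A_w\|,\qquad n_w=\prod_{j=1}^d\min\big(1,(h\sigma_j(A_w))^{-1/2}\big),\qquad\widehat M_w=e^{-\nu\tau_w}M_w,
\]
where the $\sigma_j$ are the singular values. In Construction B the reference orbit passes within $\cO(\delta)$ of the sets $K_{e_k}$, and every orbit in $K_E$ follows some path.

\begin{lem}\label{l:cl}
Let $\Delta(x)=\xi_N(x,\eta)-\xi_N(x,\eta')$. Uniformly in $w$ and $x,\eta,\eta'\in\BB$:

{\rm(a)} $\Delta(x)=B(x)(\eta-\eta')$ for a matrix with $\|\partial_x^\alpha B^{-1}\|\leq C_\alpha\ell_w$, and $|\det\partial_\eta\xi_N|\asymp J_w^{-1}$.

{\rm(b)} In Construction B, the singular values of $\partial_\eta\xi_N$ are comparable to those of $A_w^{-1}$. With $B^0=\partial_\eta\xi_N(0,0)$, the map $H(\eta)=(B^0)^{-1}(\xi_N(0,\eta)-\xi_N(0,0))$ is uniformly bi-Lipschitz, and
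\[
|\partial_x^\alpha\Delta(x)|\leq C_\alpha|\Delta(x)|,\qquad|\Delta(x)|\asymp|B^0(H(\eta)-H(\eta'))| .
\]
\end{lem}

\begin{proof}
For fixed $x$, the momentum $\xi_k$ is a function of $\xi_{k-1}$, determined by the word $e_N\cdots e_k$. Let $B_k$ be the average of its derivative on the segment joining $\xi_{k-1}(x,\eta')$ to $\xi_{k-1}(x,\eta)$. Then we can take $B=B_N\cdots B_1$. By \eqref{eq:S}, $\|B_k\|\leq\mu_k$ and $\|B_k^{-1}\|\leq\ell_k$. By \eqref{eq:traj}, derivatives of $B_k$ involving $x$ are $\cO(\mu_{k+1}\cdots\mu_N)$, and those involving $\eta$ or $\eta'$ are $\cO(\mu_1\cdots\mu_{k-1})$. These bounds are summable in $k$. This gives the estimate of $B^{-1}$, and shows that $\log|\det B|$ varies by $\cO(1)$.

For $\eta=\eta'$, the inverse transpose of $B$ is the position-position block of the differential of $\kappa_N\circ\dots\circ\kappa_1$. Along the reference orbit $E^\pm$ are close to the coordinate planes. So there the singular values of this block are comparable to those of $A_w$. This proves (a).

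In Construction B, differentiate $B$ in $x$ and move each factor $(\partial_x^\alpha B_k)B_k^{-1}$ to the left. It gets conjugated by $B_N\cdots B_{k+1}$, after which its norm is at most $C\prod_{j>k}\ell_j\mu_j^2\leq C\theta^{N-k}$. Hence $\|(\partial_x^\alpha B)B^{-1}\|\leq C_\alpha$. This bounds the derivatives of $\Delta$, and gives $|B(x)y|\asymp|B(0)y|$ for all $y\in\RR^d$.

At $x=0$ write $B_k=B_k^0(I+\cO(\mu_1\cdots\mu_{k-1}))$, where $B_k^0$ is the value at $\eta=\eta'=0$, and move the corrections to the right. They and their inverses become $I+\cO(\theta^k)$. Thus $B(0)=B^0Y$ with $Y$ and $Y^{-1}$ bounded, and $H(\eta)-H(\eta')=Y(\eta-\eta')$. The remaining claims follow.
\end{proof}

By \eqref{eq:traj} and the lemma, a change of reference orbit only affects constants. Therefore $\tau_{vq}=\tau_v+\tau_q+\cO(1)$ and $J_{vq}\asymp J_vJ_q$. In Construction B we also have
\begin{equation}\label{eq:D}
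D_v\,\fm(A_q)/C\leq D_{vq}\leq CD_vD_q,\qquad\fm(A_q)\geq\theta^{-|q|}/C,\qquad D_w\leq C/h\Longrightarrow\tau_w\leq t_h+C'.
\end{equation}

The pressure enters through two bounds. Given $\eps>0$ and $s\geq0$, for $T$ large and $\delta$ small,
\begin{equation}\label{eq:count}
\text{(A)}\quad\sum_{|w|=N}J_w^{-1/2}\leq Ce^{-(\gamma-\eps)NT},\qquad
\text{(B)}\quad\sum_{t\leq\tau_w<t+1}J_w^{-s}\leq Ce^{(\cP(-s\varphi_+)+\eps)t}.
\end{equation}
At $E=0$ they follow from the definition of the pressure by separated sets. In Construction B, orbits with different itineraries are separated. In Construction A, an orbit is $r$-shadowed by the reference orbits of at most $C^N$ words of length $N$, with $C$ independent of $T$, since there are boundedly many choices at each step. Such factors are smaller than $e^{\eps NT/2}$ for $T$ large. Passing to $|E|\leq\delta$ changes $\tau_w$ and $\log J_w$ by $\cO(1+\delta|w|)$.

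We now turn to the operators. With $\hat f$ the unitary semiclassical Fourier transform, put
\[
T_w[b]f(x)=(2\pi h)^{-d/2}J_w^{-1/2}\int e^{i\phi_w(x,\eta)/h}\,b(x,\eta)\,\hat f(\eta)\,d\eta .
\]
The next lemma is the iterated WKB construction of \cite{AN} and \cite[\S4]{NZ1}, with bounds independent of the length of the word.

\begin{lem}\label{l:wkb}
We have $\widehat M_w=T_w[b_w]+\cO(h^\infty)$, where $b_w$ is bounded in $\CIc(\BB^2)$ uniformly in $w$. It is supported where $\zeta_k\in\supp\chi_{e_k}$ for all $k$, and its leading term has modulus comparable to $\prod_k\chi_{e_k}(\zeta_k)$. The same holds for $\Op(\psi')\widehat M_w\Op(\psi)$, with the additional cutoffs $\psi'(\zeta_N)$ and $\psi(\zeta_0)$, if $\psi,\psi'$ are bounded in $C^\infty$.
\end{lem}

\begin{proof}
For one edge this is the local form of a Fourier integral operator. The factors $\Op(\psi)$ and $\Op(\psi')$ can be absorbed in the first and last edges.

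Apply $M_{e_k}$ to $e^{i\phi_{e_{k-1}\cdots e_1}(y,\eta)/h}a(y,\eta)$. By \eqref{eq:S} and \eqref{eq:traj}, the Hessian of the phase in the integration variables $(y,\xi)$ is $o(1)$-close to that of $-y\cdot\xi$. So stationary phase applies uniformly, and the critical point is $\zeta_{k-1}$. The new amplitude is
\[
\sum_{j<l}h^j(\mathcal L_{k,j}a)(x_{k-1},\eta)+\cO(h^l\|a\|_{C^{2l+2d+1}}),
\]
where the $\mathcal L_{k,j}$ are differential operators with uniformly smooth coefficients supported where $\zeta_k\in\supp\chi_{e_k}$. The operator $\mathcal L_{k,0}$ is multiplication by $\chi_{e_k}(\zeta_k)\alpha_k$. Here $\alpha_k$ is a nonvanishing smooth function of $x_k$, $\xi_{k-1}$ and $\partial_y^2\phi_{e_{k-1}\cdots e_1}$. Its modulus is $|\det\partial x_{k-1}/\partial x_k|^{1/2}e^{\nu\tau}$, with $\tau$ the flight time of the $k$-th step.

By \eqref{eq:traj}, all derivatives of $\chi_{e_k}(\zeta_k)$ and of $\log\alpha_k$ with respect to $(x_j,\eta)$, $j\geq k$, are $\cO(\theta^k+\theta^{j-k})$. This is summable in $k$. So any run of consecutive leading order steps is bounded on $C^m$ by $C_m\prod|\alpha_k|$, with the product taken along the reference orbit. Over the whole word, $\prod|\alpha_k|\asymp e^{\nu\tau_w}J_w^{-1/2}$.

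The coefficient of $h^j$ in the final amplitude is a sum of $\cO(N^j)$ terms, each made of at most $j+1$ runs. It is therefore $\cO(N^je^{\nu\tau_w}J_w^{-1/2})$ in $C^\infty$, and $hN\to0$. The remainders, propagated by the later factors, are $\cO(h^{l-d}C^N)$ in operator norm, with $C$ independent of $l$. Since $l$ is arbitrary, the lemma follows.
\end{proof}

To motivate the next statement, note that $\widehat M_w$ only sees data in a tube of widths $1/\sigma_j(A_w)$ around a stable manifold. As long as all the widths exceed $h$, it should act classically. Each width smaller than $h$ should cost a factor $(h\sigma_j)^{-1/2}$.

\begin{lem}\label{l:disp}
Let $b,b'$ be bounded in $\CIc(\BB^2)$. Call them separated if $b(x,\eta)b'(x,\eta')=0$ whenever $|\eta-\eta'|<c$, for a fixed $c>0$.

{\rm(a)} We have $\|T_w[b]\|_{\rm HS}\leq Ch^{-d/2}J_w^{-1/2}$. If $b,b'$ are separated and $\ell_w\leq h^{-1+\eps}$, then $T_w[b]^*T_w[b']=\cO(h^\infty)$.

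{\rm(b)} In Construction B, $\|T_w[b]\|\leq Cn_w$. If $b,b'$ are separated, then $\|T_w[b]^*T_w[b']\|\leq C_l(hD_w)^l$ for all $l$.
\end{lem}

\begin{proof}
The Hilbert--Schmidt bound is immediate. On the Fourier side, $T_w[b]^*T_w[b']$ has the kernel
\begin{equation}\label{eq:ker}
(2\pi h)^{-d}J_w^{-1}\int e^{-i(\phi_w(x,\eta)-\phi_w(x,\eta'))/h}\,\overline{b(x,\eta)}\,b'(x,\eta')\,dx ,
\end{equation}
and the difference of the phases has gradient $\Delta(x)$. In case (a), the vector field $W=hB^{-T}(\eta-\eta')/|\eta-\eta'|^2$ satisfies $W\cdot\Delta=h$, and it is $\cO(h^\eps)$ in $C^\infty$ by Lemma \ref{l:cl}(a). Each integration by parts along $W$ gains $h^\eps$.

In case (b) we use $W=h\Delta/|\Delta|^2$. By Lemma \ref{l:cl}(b) the kernel is bounded by
\[
C_l\,h^{-d}J_w^{-1}\big(1+h^{-1}|B^0(H(\eta)-H(\eta'))|\big)^{-l}.
\]
Its integral in either variable is at most $Ch^{-d}J_w^{-1}\prod_j\min(1,h\sigma_j(A_w))=Cn_w^2$, and Schur's test applies. For separated amplitudes we also have $|B^0(H(\eta)-H(\eta'))|\geq1/(CD_w)$ on the support of the kernel.
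\end{proof}

Now let $w=vq$ and $w'=vq'$, where $q$ and $q'$ end with edges whose arrival sets are disjoint. Insert to the right of $M_v$ cutoffs with disjoint supports, equal to $1$ near these two sets. Since $|\zeta_0(x,\eta)-\zeta_0(x,\eta')|\leq C|\eta-\eta'|$, the two resulting amplitudes for the word $v$ are separated. We obtain the orthogonality estimates
\begin{equation}\label{eq:orth}
\begin{aligned}
&\text{(A)}\qquad M_w^*M_{w'}=\cO(h^\infty)\quad\text{if }\ell_v\leq h^{-1+\eps},\\
&\text{(B)}\qquad\|\widehat M_w^*\widehat M_{w'}\|\leq C_l\min(1,hD_v)^l\quad\text{for all }l .
\end{aligned}
\end{equation}
They also hold for empty $v$, with $\ell_v=D_v=1$. The mirror versions bound $M_wM_{w'}^*$ in terms of the common initial segment.

\section{Resolvent estimates}\label{re}

We use the Cotlar--Stein lemma with weights. Let $T_w$ be finitely many operators, let $m_w>0$, and let $\omega_\pm(w,w')\in[0,1]$ be symmetric. If
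\[
\|T_w^*T_{w'}\|\leq m_wm_{w'}\,\omega_+(w,w')^2,\qquad\|T_wT_{w'}^*\|\leq m_wm_{w'}\,\omega_-(w,w')^2,
\]
then
\begin{equation}\label{eq:CS}
\Big\|\sum_wT_w\Big\|\leq\max_{w,\pm}\sum_{w'}m_{w'}\,\omega_\pm(w,w').
\end{equation}
Indeed, group the factors of $T_{w_1}^*T_{w_2}\cdots T_{w_{2k}}$ in pairs in the two possible ways. The geometric mean of the two bounds is $\prod m_{w_i}\prod\omega_\pm(w_i,w_{i+1})$. We sum over the indices one at a time, take the $2k$-th root, and let $k\to\infty$.

\begin{proof}[Proof of Theorem \ref{t:1}]
We use Construction A, with $\eps$ small and $T$ large depending on $\eps$. Factors $C^N$ with $C$ independent of $T$ are then at most $e^{\eps NT}$. Constants multiplying $\eps$ in exponents are independent of $\eps$.

The functions $F_t=\vartheta\log\|A^t\|-\log|\det A^t|+2\gamma t$ form a continuous subadditive cocycle on $K$. For such cocycles, $\lim t^{-1}\max F_t$ is the supremum over ergodic measures of $\lim t^{-1}\int F_t\,d\mu$ \cite{Sch}. By \eqref{eq:cstar} this is at most $0$. Applying this to each edge of a word gives
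\begin{equation}\label{eq:J}
\log J_w\geq\vartheta\log\ell_w+(2\gamma-\eps)|w|T .
\end{equation}

Let $c_*L\leq NT\leq C_1L$, and consider the words of length $N$ with a given sequence of colours. Since $J_w\leq C^N\ell_w^d$ and $d-\vartheta=2\gamma c_*$, \eqref{eq:J} gives $\ell_w>h^{-1+\eps'}$ with $\eps'=2\eps/\gamma$. Let $v$ be the shortest final segment of $w$ with $\ell_v>h^{-1+\eps'}$. If $w'$ does not end with $v$, then $M_w^*M_{w'}=\cO(h^\infty)$ by the colouring and \eqref{eq:orth}. We take $m_w=Ch^{-d/2}e^{\nu\tau_w}J_w^{-1/2}$. By \eqref{eq:count} and \eqref{eq:J},
\[
\sum_{w'=vq}m_{w'}\leq Ch^{-d/2}\,\ell_v^{-\vartheta/2}\,e^{-(\gamma-\nu-C\eps)NT}\leq Ch^{-\gamma c_*-C\eps}\,e^{-(\gamma-\nu-C\eps)NT}.
\]
The mirror estimate is the same. We apply \eqref{eq:CS} and sum over the $C^N$ sequences of colours:
\[
\|M^N\|\leq Ch^{-C\eps}\,e^{(\nu+C\eps)NT}\,e^{-\gamma(NT-c_*L)},\qquad c_*L\leq NT\leq C_1L .
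\]

For shorter times we use $\|M\|\leq Ce^{\nu T}$ with $C$ independent of $T$. This holds because the operators $M_e$ of one colour are orthogonal modulo $\cO(h^\infty)$. Since $\nu\leq\nu_0<\gamma$, we can choose $C_1$ so that $\|M^N\|\leq1/2$ at the end of the range. Then $(I-M)^{-1}=(I-M^N)^{-1}\sum_{j<N}M^j$ has norm at most $Ch^{-c_*\nu-C\eps}$. By Lemma \ref{l:red},
\begin{equation}\label{eq:pre}
\|R_\chi(z)\|\leq Ch^{-1-c_*\nu-C\eps},\qquad z\in\Omega(\delta,\nu_0).
\end{equation}

On the real axis, $\|R_\chi\|\leq CL/h$ by \cite{NZ2}. Put $a=c_*+C\eps/\nu_0$, and for $|E|\leq\delta/2$ consider $e^{-s^2}h^{ias}R_\chi(E+hs)$ on the rectangle $|\Re s|\leq h^{-1/2}$, $-\nu_0\leq\Im s\leq0$. This holomorphic function is $\cO(L/h)$ on the boundary, hence at $s=-i\nu$. This proves \eqref{eq:NZ} with $c=c_*$. If the exponents coincide, then $\vartheta=d-2\gamma/\lmin(0)$, which gives the last statement.
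\end{proof}

From now on we use Construction B. An {\em antichain} is a family of words none of which is an initial or final segment of another. The estimate \eqref{eq:orth} and its mirror version apply to any two distinct members of an antichain. If $\tau_w$, or $\log D_w$, varies by $\cO(1)$ on a family, then nested words in it have lengths differing by $\cO(1)$. Sorting by length modulo a large constant splits such a family into boundedly many antichains.

Suppose that a finite family $\cT$ contains all final segments of its members, including the empty word. Let $\partial\cT$ consist of the words $we\notin\cT$ with $w\in\cT$. Then
\begin{equation}\label{eq:tree}
\Big(\sum_{w\in\cT}M_w\Big)(I-M)=I-\sum_{w\in\partial\cT}M_w .
\end{equation}

\begin{lem}\label{l:sum}
Let $\cW$ be an antichain and $|c_w|\leq1$.

{\rm(a)} If $D_w\leq C/h$ on $\cW$, then $\|\sum_\cW c_w\widehat M_w\|\leq C'$.

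{\rm(b)} In cases {\rm(i)} and {\rm(ii)} of Theorem \ref{t:3} there is $\nu_1>\nu_0$ such that, if $\tau_w=t+\cO(1)$ on $\cW$,
\[
\Big\|\sum_{w\in\cW}c_w\widehat M_w\Big\|\leq Ce^{-\nu_1(t-t_h)_+}.
\]
\end{lem}

\begin{proof}
For $w\neq w'$ put $\omega_+(w,w')=\min(1,hD_{w\wedge w'})^l$, where $w\wedge w'$ is the common final segment and $l$ is large. Put $\omega_+(w,w)=1$. The function $\omega_-$ and its estimate are the mirror versions.

Fix $w$, and let $v_*$ be its longest final segment with $D_{v_*}\leq1/h$. Either $v_*=w$ or $hD_{v_*}\asymp1$. So each $w'\neq w$ ends with a final segment $v$ of $v_*$ for which $\omega_+(w,w')\leq C(hD_v)^l$. By \eqref{eq:D}, the sum of $hD_v$ over these segments is bounded, and each of them has $\tau_v\leq t_h+C$.

In case (a), \eqref{eq:D} shows that at most $C(hD_v)^{-C}$ members of $\cW$ end with $v$. So \eqref{eq:CS} with constant weights gives the claim.

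In case (b), put $\varsigma=(1-\eps)d/2$ under (i), and $\varsigma=(1-\eps)/2$ under (ii). Then $n_w^{1-\eps}\leq C(hD_w)^{-\varsigma}$. For $\eps$ small there is $\nu_1>\nu_0$ such that
\[
\sum_{s\leq\tau_q<s+1}\fm(A_q)^{-\varsigma}\leq Ce^{-\nu_1s}.
\]
This follows from \eqref{eq:count}, using $\fm(A_q)^d\asymp J_q$ under (i) and $\fm(A_q)\geq e^{(\lmin(0)-\eps)\tau_q}/C$ under (ii). Interpolating between $\|\widehat M_w\|\leq Cn_w$ and \eqref{eq:orth}, we may take $m_w=Cn_w^{1-\eps}$ in \eqref{eq:CS}. By \eqref{eq:D}, the words $w'=vq$ contribute at most
\[
C(hD_v)^{l-\varsigma}\sum_{\tau_q=t-\tau_v+\cO(1)}\fm(A_q)^{-\varsigma}\leq C(hD_v)^{l-\varsigma}\,e^{-\nu_1(t-t_h)_+},
\]
since $\tau_v\leq\min(t,t_h)+C$. This is summable in $v$. The term $w'=w$ is included if $v_*\neq w$. If $v_*=w$, it is $\cO(1)$ and $t\leq t_h+C$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:up} in cases {\rm(i)} and {\rm(ii)}]
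Let $\cT$ consist of the words all of whose final segments have flight time at most $C_1L$. On $\partial\cT$ we have $\tau_w=C_1L+\cO(1)$. By Lemma \ref{l:sum}(b), the sum on the right of \eqref{eq:tree} has norm at most $1/2$ if $C_1$ is large. Grouping the words of $\cT$ by the integer part of $\tau_w$, and using \eqref{eq:I}, we get
\[
\Big\|\sum_{w\in\cT}M_w\Big\|\leq C\sum_{t=0}^\infty e^{\nu t}e^{-\nu_1(t-t_h)_+}\leq C\,\cI(z).
\]
Lemma \ref{l:red}(a) completes the proof.
\end{proof}

\section{Resolvent estimates without the pressure condition}\label{fup}

In this section the flow is conformal, so $D_{vq}\asymp D_vD_q$ and $J_w\asymp D_w^d$. Decay beyond the time $t_h$ will come from the fractal uncertainty principle, due to Bourgain and Dyatlov \cite{BD} for $d=1$ and to Cohen \cite{Co} in general.

A set $X\subset\RR^d$ is {\em $\varrho$-porous on lines from scale $\hbar$ to $1$} if every segment of length $s\in(\hbar,1)$ contains a point at distance at least $\varrho s$ from $X$. The principle states that, if $X,Y\subset[-1,1]^d$ both have this property, then
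\begin{equation}\label{eq:fup}
\|1_X\mathcal F_\hbar1_Y\|_{L^2\to L^2}\leq C\hbar^{\beta_0}.
\end{equation}
Here $\mathcal F_\hbar$ is the unitary Fourier transform with parameter $\hbar$, and $C$ and $\beta_0\in(0,1)$ depend only on $\varrho$ and $d$.

Let $\cT$ now consist of the words all of whose final segments $v$ satisfy $D_v\leq1/h$, and put $Z=\sum_{w\in\partial\cT}M_w$. On $\partial\cT$ we have $D_w\asymp1/h$. Lemma \ref{l:sum}(a) gives
\begin{equation}\label{eq:short}
\Big\|\sum_{w\in\cT}M_w\Big\|\leq C\,\cI(z),\qquad\|Z\|\leq Ce^{\nu t_h}.
\end{equation}

\begin{lem}\label{l:fup}
There are $\beta_1,\eps_2,C_2>0$ such that, for $0\leq\nu\leq1$ and $0\leq k\leq\eps_2L$,
\[
\|ZM^k\|\leq Ce^{\nu t_h}e^{-(\beta_1-C_2\nu)k}.
\]
\end{lem}

This implies case (iii) of Theorem \ref{t:3}. Indeed, with $k_0=\lfloor\eps_2L\rfloor$, \eqref{eq:tree} gives
\[
\Big(\sum_{w\in\cT}M_w+\sum_{k<k_0}ZM^k\Big)(I-M)=I-ZM^{k_0}.
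\]
If $\nu\leq\beta$ with $\beta$ small, then $\|ZM^{k_0}\|\leq1/2$, and the first factor is $\cO(\cI(z))$. So Lemma \ref{l:red}(a) applies.

\begin{proof}[Proof of Lemma \ref{l:fup}]
Put $R=\theta^{-k}$. For $\eps_2$ small, $R$ is at most a small power of $1/h$. Let $\eps>0$ be a small constant, to be fixed at the end. By \eqref{eq:short} we may assume that $k$ is large.

\smallskip
\noindent{\em Step 1: reduction to one long word.} Write each $w\in\partial\cT$ as $w=svo$. Here $s$ is the shortest final segment with $D_s\geq R^{1-\eps}$, and $o$ is the shortest initial segment with $D_o\geq R^\eps$. Write also $M^k=\sum_qM_qM^{k-|q|}$, where $q$ runs over the words with $D_q\geq R^{1-2\eps}$ which have no shorter final segment with this property. Then
\[
D_v\asymp\frac1{hR},\qquad D_s\asymp D_{oq}\asymp R^{1-\eps},\qquad hD_{sv}\asymp hD_{voq}\asymp R^{-\eps}.
\]
Fix $o$, the lengths $|s|$ and $|q|$, and the residue of $|v|$ modulo a large constant, so that the words $v$ form an antichain. There are $\cO(R^{C\eps})$ choices. The corresponding part of $ZM^k$ is
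\[
\Big(\sum_vZ_v\Big)M^{k-|q|},\qquad Z_v=\Big(\sum_sM_s\Big)M_v\Big(\sum_qM_{oq}\Big),
\]
where the range of $s$ depends on $v$. By Lemma \ref{l:sum}(a), the two sums in $Z_v$ and the factor $M^{k-|q|}$ have norm $\cO(R^{C\nu})$.

For $v\neq v'$, expand $Z_v^*Z_{v'}$ over the $\cO(R^C)$ pairs $s,s'$ and use \eqref{eq:orth}. Terms with $s\neq s'$ are $\cO(h^\infty)$. For $s=s'$ the common final segment is $s(v\wedge v')$. Hence
\[
\|Z_v^*Z_{v'}\|\leq C_l\,e^{2\nu t_h}R^{C-\eps l}\,(D_{v\wedge v'}/D_v)^l .
\]
For given $v$ and $v\wedge v'$ there are at most $C(D_v/D_{v\wedge v'})^C$ words $v'$. The products $Z_vZ_{v'}^*$ are treated in the same way. With $l$ large, the usual Cotlar--Stein lemma gives
\begin{equation}\label{eq:clus}
\Big\|\sum_vZ_v\Big\|\leq\max_v\|Z_v\|+CR^{-1}e^{\nu t_h}.
\end{equation}

\smallskip
\noindent{\em Step 2: localization to porous sets.} Fix $v$ and put $N=|v|$. As $N\geq L/C$, we may assume that $R\,\theta^{N/4}\leq1$. Consider the trajectories of the words $sv$ occurring in $Z_v$ which pass through all their arrival sets. Let $X$ be the set of their positions at the junction of $s$ and $v$. Define $Y$ in the same way, using momenta at the junction of $v$ and $oq$. Let $\psi_X$ equal $1$ on the $R^{-1}$-neighbourhood of $X$ and be supported in its $2R^{-1}$-neighbourhood, with $\partial^\alpha\psi_X=\cO(R^{|\alpha|})$. Define $\psi_Y$ likewise.

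In the stationary phase expansion of $M_s(1-\psi_X)M_v$ every term vanishes, by Lemma \ref{l:wkb} and the definition of $X$. Each order gains a factor $hR^2$, so this operator is $\cO(h^\infty)$. Together with the mirror statement, this gives
\begin{equation}\label{eq:loc}
\|Z_v\|\leq CR^{C\nu}e^{\nu t_h}\|\psi_X\,T_v[b_v]\,\psi_Y(hD)\|+\cO(h^\infty).
\end{equation}

Let $y,y'\in X$ come from $s,s'$. Let $s_0$ be a common initial segment of $s$ and $s'$, and let $x,x'$ be the positions of the two trajectories at the end of $s_0$. By \eqref{eq:traj}, their momenta at the junction differ by $o(1)|y-y'|+\cO(\theta^N)$. The mirror version of Lemma \ref{l:cl}(b), applied to $s_0$, then gives
\[
\frac{|x-x'|}{CD_{s_0}}-C\theta^N\leq|y-y'|\leq\frac{C|x-x'|}{D_{s_0}}+C\theta^N .
\]
Suppose that $s\neq s'$ and that $s_0$ is maximal. At the end of $s_0$ the trajectories lie in different departure sets, and their momenta differ by $o(1)|x-x'|+\cO(\theta^N)$. Hence $|x-x'|\geq1/C$.

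Call a sequence an {\em $\alpha$-chain} if consecutive points are at distance at most $\alpha$. For $\alpha\geq R^{-1+\eps}$, the lower bound shows that all words $s$ along an $\alpha$-chain in $X$ share an initial segment $s_0$ with $D_{s_0}\geq1/(C\alpha)$. By the upper bound,
\begin{equation}\label{eq:chain}
\text{every $\alpha$-chain has diameter at most $C\alpha$,}
\end{equation}
with $C$ independent of $\eps$. The same holds in $Y$, in $\supp\psi_X$ and $\supp\psi_Y$, and in their images under uniformly bi-Lipschitz maps.

\smallskip
\noindent{\em Step 3: linearization of the phase.} Write $B(x,\eta)=\partial_\eta\partial_x\phi_v=B_N\cdots B_1$ as in the proof of Lemma \ref{l:cl}. By conformality and Lemma \ref{l:cl}(b), all products of consecutive $B_j$ have bounded condition numbers. In particular $D_vB$ is bounded in $C^\infty$. Replace $B_j(x,\eta)$ by $B_j(x,0)$ for $j>N/2$, and by $B_j(0,\eta)$ for $j\leq N/2$. The relative error in $B$ is $\cO(\theta^{N/2})$, and therefore
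\[
B(x,\eta)=B(x,0)B(0,0)^{-1}B(0,\eta)+\cO(D_v^{-1}\theta^{N/2}).
\]
Let $G(x)=D_v(\partial_\eta\phi_v(x,0)-\partial_\eta\phi_v(0,0))$, and let $H$ be as in Lemma \ref{l:cl}. Both maps are uniformly bi-Lipschitz. Integrating the last formula in $x$ and $\eta$ gives
\[
D_v\big(\phi_v(x,\eta)-\phi_v(x,0)-\phi_v(0,\eta)+\phi_v(0,0)\big)=G(x)\cdot H(\eta)+\cO(\theta^{N/2}).
\]
The remainder is bounded in $C^\infty$, so by interpolation it is $\cO(\theta^{N/4})$ in $C^\infty$.

Put $\hbar=hD_v\asymp1/R$. The remainder divided by $\hbar$ is bounded in $C^\infty$, so its exponential can be included in the amplitude. Expand the amplitude in a Fourier series to separate the variables, and change variables by $G$ and $H$. Since $h^{-d/2}J_v^{-1/2}\asymp\hbar^{-d/2}$, we find
\[
\|\psi_X\,T_v[b_v]\,\psi_Y(hD)\|\leq C\|1_{X'}\mathcal F_\hbar1_{Y'}\|,\qquad X'=-G(\supp\psi_X),\quad Y'=H(\supp\psi_Y).
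\]
After a fixed rescaling we may assume that $X',Y'\subset[-1,1]^d$.

Divide $\RR^d$ into cubes of side $c\hbar$, with $c$ small, and sort them by their indices modulo a large integer of size $\asymp R^\eps$. This splits $X'$ and $Y'$ into $\cO(R^{d\eps})$ pieces, each satisfying \eqref{eq:chain} for all $\alpha\geq c\hbar$. Such a piece is $\varrho$-porous on lines from scale $\hbar$ to $1$, with $\varrho$ independent of $\eps$. Indeed, a segment of length $s$ lying within $\varrho s$ of it would yield a $3\varrho s$-chain of diameter at least $s/2$. By \eqref{eq:fup}, the last norm is $\cO(R^{2d\eps-\beta_0})$.

Combining this with \eqref{eq:clus} and \eqref{eq:loc}, we obtain $\|ZM^k\|\leq Ce^{\nu t_h}R^{C\nu+C\eps-\beta_0}$. It remains to fix $\eps$ so that $C\eps\leq\beta_0/2$.
\end{proof}

\section{Lower bounds}\label{lo}

To prove \eqref{eq:low} we construct an approximate solution of $(I-M^*)\Psi=0$. As in \cite{DW}, it is a beam along a trajectory which is trapped in only one direction of time. Here we follow the beam for the full time $t_h$. The logarithm on the real axis comes from a slowly varying cutoff in time, in the spirit of \cite{BBR}. We use Construction B and no longer assume conformality.

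Choose cutoffs $\chi'_e$ equal to $1$ near $K_e$ and supported in the interior of $\{\chi_e=1\}$. We take their supports so close to $K_e$ that Lemma \ref{l:red}(b) applies to vectors microlocalized near the sets $\kappa^{-1}(\supp\chi'_e)$. Using a microlocal inverse of $F_e^*$, put
\[
M'_e=\Op(\chi'_e)F_e,\qquad\check M_e=\Op(\chi_e)(F_e^*)^{-1}.
\]
The results of \S\ref{disp} apply to both families, with $-\nu$ in place of $\nu$ for the second. We have $M^*\check M_e=M_e^*\check M_e+\cO(h^\infty)$, and this operator is microlocally the identity near $\kappa^{-1}(\supp\chi'_e)$.

\smallskip
\noindent{\em The initial state.} By the definition of $t_h$ there is a word $w=e_N\cdots e_1$ with $D_w\leq C/h$ and $\tau_w=t_h+\cO(1)$. Let $(x^0,\eta^0)$ be the data of its reference orbit. If $c_1$ is small, the trajectories with data $(x^0,\eta)$, $|\eta-\eta^0|\leq c_1$, stay in the sets $\{\chi'_{e_k}=1\}$.

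One of them, say with $\eta=\eta^1$, starts at distance at least $1/C$ from $\Gamma^+$, uniformly for small $h$ and $E$. Otherwise, along a sequence with $h,E\to0$, the discs formed by their starting points would converge to a connected subset of $K_\Sigma$ with more than one point. This starting point is not periodic. By compactness, it is the centre of a ball $O$ of fixed radius with two properties. Backward trajectories from $O$ leave the arrival sets within a bounded number $k_1$ of steps. Forward trajectories from $O$ through the arrival sets never come back within distance $1/C$ of $O$.

Let $Q$ quantize a cutoff supported in $O$ and equal to $1$ near its centre. By Lemma \ref{l:wkb}, $e^{-\nu\tau_w}M'_wQ=\mathsf T+\cO(h^\infty)$, where $\mathsf T=T_w[b]$ and $|b(x^0,\eta^1)|\geq1/C$. We claim that $\|\mathsf T\|\geq1/C$.

Consider the pairs with $|\eta-\eta^1|\leq c_2$ and $|B^0(H(\eta)-H(\eta'))|\leq c_2h$. As $D_w\leq C/h$, they satisfy $|\eta-\eta'|\leq Cc_2$. For $c_2$ small they form a set of measure $\asymp h^dJ_w$. For these pairs the exponent in \eqref{eq:ker} varies by $\cO(c_2)$, so the kernel of $\mathsf T^*\mathsf T$ has modulus at least $h^{-d}J_w^{-1}/C$. The claim follows from
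\[
h^{-d}J_w^{-1}/C\leq\|\mathsf T^*\mathsf T\|_{\rm HS}^2\leq\|\mathsf T\|^2\|\mathsf T\|_{\rm HS}^2\leq C\|\mathsf T\|^2h^{-d}J_w^{-1}.
\]

\smallskip
\noindent{\em The beam.} Take a unit vector $\psi$ such that $\psi_0=e^{-\nu\tau_w}(M'_wQ)^*\psi$ has norm $\asymp1$. With $w_k=e_k\cdots e_1$, put
\[
\psi_k=\check M_{w_k}\psi_0\quad(0\leq k\leq N),\qquad\psi_{-k}=(M^*)^k\psi_0\quad(k\geq1).
\]
Then $\psi_{-k_1-1}=\cO(h^\infty)$. For $k\geq0$ we have $\|\psi_k\|\leq Ce^{-\nu\tau_{w_k}}$ and $hD_{w_k}\leq C\theta^{N-k}$.

For $0\leq k<N$, the vector $\psi_k$ is obtained by applying $\check M_{w_k}(M'_{w_k}Q)^*$ to a vector of norm $\cO(e^{-\nu\tau_{w_k}})$ which is microlocalized in $\kappa^{-1}(\supp\chi'_{e_{k+1}})$. By the mirror version of Lemma \ref{l:disp}(b), $\psi_k$ is $\cO(e^{-\nu\tau_{w_k}}(hD_{w_k})^l)$ microlocally outside any fixed neighbourhood of this set. Therefore, for every $l$,
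\begin{equation}\label{eq:beam}
M^*\psi_{k+1}=M_{e_{k+1}}^*\psi_{k+1}+\cO(h^\infty)=\psi_k+\cO(e^{-\nu t_h}\theta^{l(N-k)}),\qquad0\leq k<N .
\end{equation}

These vectors are almost orthogonal:
\begin{equation}\label{eq:gram}
|\langle\psi_k,\psi_{k'}\rangle|\leq C_l\,e^{-2\nu t_h}\theta^{l(N-k)},\qquad0\leq k<k'\leq N .
\end{equation}
If $w_k$ is not a final segment of $w_{k'}$, this follows from \eqref{eq:orth}. If $w_{k'}=w_kq$, then $\psi_0$ is microlocalized in $O$ and $\check M_q\psi_0$ away from $O$, and we apply Lemma \ref{l:disp}(b) to $w_k$. Since no trajectory returns to $O$, we also have $\langle\psi_j,\psi_{-k}\rangle=\cO(h^\infty)$ for $j\geq0$ and $1\leq k\leq k_1$.

\begin{proof}[Proof of \eqref{eq:low}]
Let $m$ be the integer part of $\min(N/2,1+1/\nu)$. Then $\nu m\leq C$, and $\cI(z)\asymp me^{\nu t_h}$ by \eqref{eq:I}. Put
\[
\bg=\sum_{j=0}^{m-1}\psi_j,\qquad\Psi=\sum_{k=-k_1}^N\min\Big(1,\frac{N-k}m\Big)\psi_k .
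\]
For $j<m$ the errors above are $\cO(h^\infty)$. In particular $\psi_0=M_{w_j}^*\psi_j+\cO(h^\infty)$, so that $\|\psi_j\|\asymp1$. By \eqref{eq:gram},
\[
\|\bg\|^2\asymp m,\qquad|\langle\bg,\Psi\rangle|\asymp m .
\]
By \eqref{eq:beam} and \eqref{eq:gram},
\[
(I-M^*)\Psi=\frac1m\sum_{k=N-m}^{N-1}\psi_k+\cO(m^{-1}e^{-\nu t_h})=\cO(m^{-1/2}e^{-\nu t_h}).
\]

Modulo $\cO(h^\infty)$, the vector $\bg$ is microlocalized as Lemma \ref{l:red}(b) requires. Let $f$ and $u$ be given by that lemma, with $\chi f=f$. Pairing the equation for $\bu$ with $\Psi$, and using $\|\bu\|\leq C\|u\|$, gives $m\leq Cm^{-1/2}e^{-\nu t_h}\|u\|$. Since $\|f\|\leq Chm^{1/2}$,
\[
\|u\|\geq C^{-1}h^{-1}me^{\nu t_h}\|f\|\geq C^{-1}h^{-1}\cI(z)\|f\| .
\]
By \eqref{eq:a}, $\|u\|\leq C\|R_\chi(z)f\|+Ch^{-1}\|f\|$. The last term can be absorbed, because $\cI(z)\geq t_h\to\infty$.
\end{proof}

This completes the proof of Theorem \ref{t:3}.

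\begin{proof}[Proof of Theorem \ref{t:2}]
For $n=2$ the flow is conformal, since $d=1$. It remains to show that $K$ is one dimensional and that $t_h=L/\lmin(E)+\cO(1)$.

Suppose that $K$ is not one dimensional. By the local product structure it contains an arc of, say, an unstable manifold. The local weak stable manifolds through this arc fill a nonempty open subset of $p^{-1}(0)$, which is trapped in the future. The flow preserves volume, so almost every point trapped in the future lies in $K$. Thus $K$ has nonempty interior $K^\circ$.

Almost every point of $K^\circ$ is recurrent in both directions of time, and the stable and unstable manifolds of such a point lie in $K^\circ$. By continuity, $\overline{K^\circ}$ contains the local stable and unstable manifolds of all its points. It is therefore open as well as closed, and $p^{-1}(0)$ has a compact component on which the flow is Anosov. This component lies over a compact planar domain bounded by regular curves on which $V=0$. So it is $S^3$ or a connected sum of copies of $S^1\times S^2$. This is impossible, since a closed $3$-manifold carrying an Anosov flow is covered by $\RR^3$ \cite{Ve,Pa}.

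Next, $\log\|A^t\|=\int_0^t\varphi_+\circ\Phi^s\,ds$. Averaging over ergodic measures gives $\min_{K_E}\log\|A^t\|\leq\lmin(E)t$, so $t_h\geq L/\lmin(E)$. Conversely, cut a word at its last visit to its first vertex, remove one edge, and repeat. This writes any word as a concatenation of boundedly many closed paths and single edges. A closed path is followed by a periodic orbit, whose exponent is at least $\lmin(E)$. Hence $\log J_w\geq\lmin(E)\tau_w-C$ for all $w$, and $t_h\leq L/\lmin(E)+C$.

Thus $\cI(z)\asymp(h^{-\nu/\lmin(E)}-1)/\nu$, and \eqref{eq:two} follows from Theorem \ref{t:3}.
\end{proof}

\noindent{\bf Remark.} When the Lyapunov exponents are distinct, the factors of $n_w$ start to decrease at different times. Just after $t_h$ only the fastest directions contribute to the decay, so we do not expect \eqref{eq:up} to hold for all $\nu<\gamma$. For such flows Theorem \ref{t:3}(ii) gives the exact order when the flow is bunched and $K$ is one dimensional with small entropy. Outside this case we only have the upper bound of Theorem \ref{t:1}, and we do not claim that it is optimal.

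\begin{thebibliography}{NSZ}

\bibitem[AN]{AN} N.~Anantharaman and S.~Nonnenmacher, {\em Half-delocalization of eigenfunctions for the Laplacian on an Anosov manifold}, Ann. Inst. Fourier {\bf 57} (2007).

\bibitem[Bo]{Bo} J.~Bochi, {\em Ergodic optimization of Birkhoff averages and Lyapunov exponents}, Proceedings of the International Congress of Mathematicians, Rio de Janeiro, 2018.

\bibitem[BBR]{BBR} J.-F.~Bony, N.~Burq and T.~Ramond, {\em Minoration de la r\'esolvante dans le cas captif}, C. R. Math. Acad. Sci. Paris {\bf 348} (2010).

\bibitem[BD]{BD} J.~Bourgain and S.~Dyatlov, {\em Spectral gaps without the pressure condition}, Ann. of Math. {\bf 187} (2018).

\bibitem[Bow]{Bow} R.~Bowen, {\em One-dimensional hyperbolic sets for flows}, J. Differential Equations {\bf 12} (1972).

\bibitem[BW]{BW} R.~Bowen and P.~Walters, {\em Expansive one-parameter flows}, J. Differential Equations {\bf 12} (1972).

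\bibitem[Co]{Co} A.~Cohen, {\em Fractal uncertainty in higher dimensions}, Ann. of Math. {\bf 202} (2025); arXiv:2305.05022.

\bibitem[Cu]{Cu} T.~Cunningham, {\em Improved fractal Weyl bounds matching improved spectral gaps for hyperbolic surfaces and open quantum maps}, arXiv:2602.20392.

\bibitem[Dy]{Dy} S.~Dyatlov, {\em Improved fractal Weyl bounds for hyperbolic manifolds}, with an appendix by D.~Borthwick, S.~Dyatlov and T.~Weich, J. Eur. Math. Soc. {\bf 21} (2019); arXiv:1512.00836.

\bibitem[DJN]{DJN} S.~Dyatlov, L.~Jin and S.~Nonnenmacher, {\em Control of eigenfunctions on surfaces of variable curvature}, J. Amer. Math. Soc. {\bf 35} (2022).

\bibitem[DW]{DW} S.~Dyatlov and A.~Waters, {\em Lower resolvent bounds and Lyapunov exponents}, Appl. Math. Res. Express (2016); arXiv:1508.04051.

\bibitem[DZa]{DZa} S.~Dyatlov and J.~Zahl, {\em Spectral gaps, additive energy, and a fractal uncertainty principle}, Geom. Funct. Anal. {\bf 26} (2016).

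\bibitem[DZ]{DZ} S.~Dyatlov and M.~Zworski, {\em Mathematical Theory of Scattering Resonances}, Amer. Math. Soc., 2019.

\bibitem[KH]{KH} A.~Katok and B.~Hasselblatt, {\em Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem[NSZ]{NSZ} S.~Nonnenmacher, J.~Sj\"ostrand and M.~Zworski, {\em From open quantum systems to open quantum maps}, Comm. Math. Phys. {\bf 304} (2011).

\bibitem[NZ1]{NZ1} S.~Nonnenmacher and M.~Zworski, {\em Quantum decay rates in chaotic scattering}, Acta Math. {\bf 203} (2009).

\bibitem[NZ2]{NZ2} S.~Nonnenmacher and M.~Zworski, {\em Semiclassical resolvent estimates in chaotic scattering}, Appl. Math. Res. Express (2009); arXiv:0904.2986.

\bibitem[Pa]{Pa} C.~F.~B.~Palmeira, {\em Open manifolds foliated by planes}, Ann. of Math. {\bf 107} (1978).

\bibitem[Ri]{Ri} G.~Rivi\`ere, {\em Entropy of semiclassical measures in dimension 2}, Duke Math. J. {\bf 155} (2010).

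\bibitem[Sch]{Sch} S.~J.~Schreiber, {\em On growth rates of subadditive functions for semiflows}, J. Differential Equations {\bf 148} (1998).

\bibitem[SZ]{SZ} J.~Sj\"ostrand and M.~Zworski, {\em Quantum monodromy and semi-classical trace formul{\ae}}, J. Math. Pures Appl. {\bf 81} (2002).

\bibitem[Ta]{Ta} Z.~Tao, {\em Spectral gap for surfaces of infinite volume with negative curvature}, arXiv:2403.19550.

\bibitem[Va1]{Va1} L.~Vacossin, {\em Spectral gap for obstacle scattering in dimension 2}, arXiv:2201.08259.

\bibitem[Va2]{Va2} L.~Vacossin, {\em Resolvent estimates in strips for obstacle scattering in 2D and local energy decay for the wave equation}, arXiv:2211.17003.

\bibitem[Ve]{Ve} A.~Verjovsky, {\em Codimension one Anosov flows}, Bol. Soc. Mat. Mexicana {\bf 19} (1974).

\bibitem[Zw]{Zw} M.~Zworski, {\em Semiclassical Analysis}, Amer. Math. Soc., 2012.

\end{thebibliography}

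\end{document}
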